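\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cp}{\operatorname{Cap}_\omega}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness sets on the polytorus and submodular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical theorems of Beurling and of Ahlfors and Beurling describe, in terms of capacity, the compact subsets of the circle which support a distribution of finite energy or a function of Dirichlet type. We determine when these theorems hold on $\T^d$, for all weighted $\ell^2$-spaces generated from the product Dirichlet spaces by finite sums and intersections. Each theorem holds if and only if the logarithm of the weight is submodular. For every other weight in the class, the Piatetski-Shapiro phenomenon occurs. In particular, both theorems hold for the harmonic Dirichlet space of the polydisc in every dimension, although spectral synthesis fails there as soon as $d\ge2$.
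\end{abstract}
\maketitle

\section{Background}

\subsection{Uniqueness problems on the circle}
Let $\T=\mathbb R/\Z$, let $\Omega\ge1$ be a weight of polynomial growth on $\Z^d$, and put $\omega=1/\Omega$. We write $\ell^2(\omega)$ for the space of distributions $S$ on $\T^d$ with
\[
\|S\|_\omega^2=\sum_{n\in\Z^d}|\widehat S(n)|^2\omega(n)<\infty .
\]
Its dual under the pairing $\langle S,f\rangle=\sum_n\widehat S(n)\widehat f(-n)$ is $\ell^2(\Omega)$. The capacity of a set $E\subseteq\T^d$ is
\[
\Cp(E)=\sup\{\|\mu\|_\omega^{-2}:\ \mu\text{ a probability measure with compact support in }E\}.
\]

Let $d=1$ and $\Omega(n)=(1+|n|)^\alpha$ with $0<\alpha\le1$. Beurling \cite{B} proved that a compact set which supports a non-zero distribution in $\ell^2(\omega)$ has positive capacity. The corresponding statement is false for $c_0$, by a theorem of Piatetski-Shapiro, and for $\ell^q$ with $q>2$, by a theorem of Lev and Olevskii \cite{LO}. One says that the \emph{Piatetski-Shapiro phenomenon} occurs in a space if some compact set supports a non-zero distribution in that space but no non-zero measure in it.

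On the dual side, Ahlfors and Beurling \cite{AB} showed for $\alpha=1$ that a compact set supports no non-zero function in $\ell^2(\Omega)$ precisely when removing it does not lower the capacity of any arc.

Bergqvist, Limani and Malman \cite{BLM} recently extended both theorems to a wide class of weights on $\Z$, by means of simultaneous approximation. They take their result as support for the idea that the Piatetski-Shapiro phenomenon is absent from weighted $\ell^2$-spaces. This raises the question of which property of a weight makes the two theorems true.

\subsection{Uniqueness problems in several variables}
Both theorems require one to pass from a potential which is at least $1$ on a set to a function of controlled norm which is exactly $1$ there. In \cite{BLM}, as in the theory of Beurling and Deny \cite{BD}, this is possible because contractions operate on $\ell^2(\Omega)$. For isotropic Sobolev spaces of higher order one uses instead the smooth truncation of potentials due to Maz'ya and to Adams and Polking, see \cite[Chapters 3 and 11]{AH}.

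The natural weights on the polytorus are
\[
\Omega_v(n)=\prod_{j=1}^d(1+|n_j|)^{v_j},\qquad v\in(0,1]^d .
\]
The choice $v=(1,\dots,1)$ gives the harmonic Dirichlet space of the polydisc. The associated capacities appear in cyclicity problems \cite{BCLSS}, in the convergence of multiple Fourier series \cite{P}, and in the theory of multi-parameter Markov processes \cite{FS}. Here the classical truncation arguments break down, and even the maximum principle fails \cite{AMPS}.

Arcozzi, Mozolyako, Perfekt and Sarfatti \cite{AMPS} developed a substitute potential theory for $d=2$. The resulting Carleson embedding theorem was extended to $d=3$ in \cite{MPVZ}, and recently to all $d$ by Paparizos and Psaromiligkos \cite{PP}. These results are inequalities for positive measures, and they assume that the weight is a product. We are concerned with distributions, and with weights which need not be products.

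\subsection{Polyhedral weights}
We call $\Omega$ \emph{polyhedral} if it is obtained from the weights $\Omega_v$, $v\in(0,1]^d$, by finitely many maxima and minima. Up to equivalent norms, these operations correspond to intersections and sums of the spaces $\ell^2(\Omega_v)$. A polyhedral weight has the form
\[
\Omega(n)=\exp\theta\big(\log(1+|n_1|),\dots,\log(1+|n_d|)\big),
\]
where the \emph{profile} $\theta$ is continuous, piecewise linear and positively homogeneous on $[0,\infty)^d$. It satisfies
\begin{equation}\label{slope}
0<\theta(a+t\mathbf e_j)-\theta(a)\le t,\qquad t>0,\quad 1\le j\le d .
\end{equation}
The profile is \emph{submodular} if
\[
\theta(a\vee b)+\theta(a\wedge b)\le\theta(a)+\theta(b),\qquad a,b\in[0,\infty)^d,
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

\section{Main results}

\subsection{A characterization of the weights}
A function $f$ is \emph{bicyclic} if its products with the trigonometric polynomials are dense in $\ell^2(\Omega)$. Our main result is the following.

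\begin{thm}\label{main}
Let $d\ge1$ and let $\Omega$ be a polyhedral weight on $\Z^d$ with profile $\theta$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\theta$ is submodular.
\item Every compact set which supports a non-zero distribution in $\ell^2(\omega)$ supports a probability measure in $\ell^2(\omega)$.
\item A compact set $E$ supports no non-zero $f\in\ell^2(\Omega)$ if and only if $\Cp(G\setminus E)=\Cp(G)$ for every open $G\subseteq\T^d$.
\item A function $f\in C^\infty(\T^d)$ is bicyclic if and only if its zero set has capacity zero.
\end{enumerate}
If they fail, some compact set supports a non-zero distribution in $\ell^2(\omega)$ but no non-zero complex measure in $\ell^2(\omega)$.
\end{thm}

Condition (i) can be read off from a Newton polyhedron. By Lemma \ref{edges}, it holds exactly when $\Omega=\max_{v\in V}\Omega_v$ for a finite set $V$, and every bounded edge of $\operatorname{conv}V-[0,\infty)^d$ is parallel to a two-dimensional coordinate plane. Here are some examples, with $x_j=1+|n_j|$.
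\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
d&\Omega(n)&\text{(i)--(iv)}\\ \hline
\text{any}&x_1^{v_1}\cdots x_d^{v_d}&\text{hold}\\
2&\max_{v\in V}x_1^{v_1}x_2^{v_2}&\text{hold}\\
2&\big(x_1x_2\min(x_1,x_2)\big)^{1/2}&\text{fail}\\
3&\big(x_1x_2x_3\max(x_1x_2,x_2x_3,x_1x_3)\big)^{1/2}&\text{hold}\\
3&\big(x_1x_2x_3\max(x_1x_2,x_3)\big)^{1/2}&\text{fail}
\end{array}
\]
The product weights are the borderline case, since they satisfy (i) with equality.

\subsection{Small and large exceptional sets}
The positive half of Theorem \ref{main} holds more generally. Let $\Lambda_1,\dots,\Lambda_d\ge1$ be non-decreasing unbounded sequences with $\Lambda_j(2n)\lesssim\Lambda_j(n)$. Let $V\subset(0,\infty)^d$ be a finite set for which $\theta(a)=\max_{v\in V}v\cdot a$ is submodular, and set
\begin{equation}\label{genweight}
\Omega(n)=\max_{v\in V}\prod_{j=1}^d\Lambda_j(|n_j|)^{v_j}.
\end{equation}

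\begin{thm}\label{general}
Let $\Omega$ be as in \eqref{genweight} and let $E\subseteq\T^d$ be compact.
\begin{enumerate}[(a)]
\item Every $S\in\ell^2(\omega)$ supported in $E$ satisfies
\[
|\widehat S(0)|^2\le C(\Omega)\,\Cp(E)\,\|S\|_\omega^2 .
\]
Moreover, $E$ supports no non-zero $S\in\ell^2(\omega)$ if and only if $\Cp(E)=0$.
\item The following statements are equivalent:
\begin{enumerate}[(1)]
\item $E$ supports no non-zero $f\in\ell^2(\Omega)$;
\item $E$ supports no non-zero $f\in\ell^2(\Omega)$ with $0\le f\le1$;
\item $\Cp(\T^d\setminus E)=\Cp(\T^d)$;
\item $\Cp(G\setminus E)=\Cp(G)$ for every open set $G$.
\end{enumerate}
\end{enumerate}
\end{thm}

The weights in \cite{BLM} are monotone, unbounded and doubling. The case $d=1$ therefore recovers Theorems 2.1 and 2.5 of that paper, the latter for open arcs. We do not treat vanishing exponents, profiles which are not piecewise linear, or the unilateral problems of \cite{BLM}.

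\subsection{Spectral synthesis}
In the Beurling--Deny theory, Beurling's theorem is a consequence of spectral synthesis. That route is closed on the polytorus.

\begin{thm}\label{synth}
Let $d\ge2$ and $v\in(0,1]^d$. There is a continuous $f\in\ell^2(\Omega_v)$ which cannot be approximated in norm by smooth functions vanishing near the zero set of $f$.
\end{thm}

This contrasts with the description of invariant subspaces by zero sets which Richter, Ross and Sundberg \cite{RRS} obtained on the circle.

\subsection{Notation and organization}
Section \ref{trees} contains the main step, a truncation theorem on products of trees. In Section \ref{positive} we transfer it to $\T^d$ and prove Theorem \ref{general}. Theorem \ref{main} is proved in Section \ref{negative}, and Theorem \ref{synth} in Section \ref{last}.

We write $\N=\{0,1,\dots\}$, $[d]=\{1,\dots,d\}$ and $|a|_1=\sum_j|a_j|$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates up to constants. The space $C_0^\infty(G)$ consists of the smooth functions with compact support in $G$.

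\section{Potential theory on products of trees}\label{trees}

\subsection{Potentials and capacity}
Let $\X$ be a product of $d$ finite rooted trees. We write $x\le y$ if each $x_j$ is equal to $y_j$ or is an ancestor of it. Then $\X$ has a least element $o$, any two points have a meet $x\wedge y$, and each interval $[o,x]$ is a product of $d$ chains. Fix a weight $w:\X\to(0,\infty)$ such that, on every interval $[o,x]$,
\begin{enumerate}
\item[$(W_1)$] $w(r)w(s)\le w(r\vee s)w(r\wedge s)$ for all $r,s$;
\item[$(W_2)$] the interval is a union of at most $N$ sublattices, on each of which $(W_1)$ is an equality.
\end{enumerate}
In this section, constants depend only on $d$, $N$ and the exponents that appear, and all measures are non-negative.

For $A\subseteq[d]$ we write $x_A=(x_j)_{j\in A}$. The letter $B$ always denotes $[d]\setminus A$. Put
\[
I_Ag(s)=\sum_{r_A\le s_A}g(r_A,s_B),\qquad I=I_{[d]}.
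\]
Grouping pairs of points according to their join gives, for $g,h\ge0$ and $C\subseteq[d]$,
\begin{equation}\label{leib}
I_Cg\cdot I_Ch\le\sum_{C'\sqcup C''=C}I_C\big(I_{C'}g\cdot I_{C''}h\big).
\end{equation}
For a measure $\mu$ on $\X$, of mass $|\mu|$, define
\[
\mu^*(r)=\mu\{y:y\ge r\},\qquad f_\mu=w\mu^*,\qquad U_\mu=If_\mu,\qquad \partial_AU_\mu=I_Bf_\mu .
\]
Thus $U_\mu$ is the potential of $\mu$ for the kernel $K(x,y)=\sum_{q\le x\wedge y}w(q)$, and it is non-decreasing on $\X$. The mutual energy is
\[
\En(\mu,\nu)=\int U_\mu\,d\nu=\sum_rw(r)\mu^*(r)\nu^*(r).
\]

Call $\mu$ \emph{admissible} if $U_\mu\le1$ on $\supp\mu$. In that case $\En(\mu,\mu)\le|\mu|$, and restrictions of $\mu$ are admissible. Maximizing $2|\nu|-\En(\nu,\nu)$ over the measures on a set $F\subseteq\X$ gives an equilibrium measure $\nu_F$. It satisfies $U_{\nu_F}\ge1$ on $F$, with equality on $\supp\nu_F$. We put
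\[
\cp F=|\nu_F|=\En(\nu_F,\nu_F).
\]
By Cauchy--Schwarz, $\cp F$ is the minimum of $\sum g^2/w$ over all $g\ge0$ with $Ig\ge1$ on $F$. Hence $\cp$ is monotone and subadditive. For admissible $\mu$ and arbitrary $\tau$ we have
\begin{equation}\label{basic}
\cp\{U_\mu>\lambda\}\le\lambda^{-2}|\mu|,\qquad \tau(F)\le\En(\tau,\nu_F),\qquad \mu(F)\le\cp F .
\end{equation}
The last estimate follows from the middle one with $\tau=\mu|_F$, by Cauchy--Schwarz.

\begin{thm}\label{trunc}
Let $\Phi(t)=1-(1-t)_+^{d+1}$. If $\mu$ is admissible, then $\Phi(U_\mu)=Ig$ for a real function $g$ with $\sum_\X g^2/w\lesssim|\mu|$.
\end{thm}

The proof is organized around the symmetric trilinear form
\[
\Theta(\mu_1,\mu_2,\mu_3)=\sum_{A_1\sqcup A_2\sqcup A_3=[d]}\ \sum_{s\in\X}\frac{I_{A_1}f_{\mu_1}(s)\,I_{A_2}f_{\mu_2}(s)\,I_{A_3}f_{\mu_3}(s)}{w(s)},
\]
in which empty sets $A_i$ are allowed. We shall bound the level sets of potentials in terms of $\Theta$, and $\Theta$ in terms of the level sets. Together, the two estimates give absolute bounds for both.

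\subsection{A product of measures}

\begin{lemma}\label{product}
For any measures $\mu_1,\mu_2$ there is a measure $\tau=\mu_1\diamond\mu_2$ such that
\begin{enumerate}[(i)]
\item $|\tau|\lesssim\En(\mu_1,\mu_2)$;
\item $\En(\tau,\nu)\asymp\Theta(\mu_1,\mu_2,\nu)$ for every measure $\nu$;
\item $\partial_AU_{\mu_1}\cdot\partial_{A'}U_{\mu_2}\lesssim\partial_{A\cup A'}U_\tau$ for disjoint $A,A'\subseteq[d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{An auxiliary measure}
Fix $A$ and $q\le x$, and put
\[
h(s)=\frac{w(s_A,q_B)\,w(q_A,s_B)}{w(s)\,w(q)},\qquad s\in[q,x].
\]
Then $h(q)=1$, and $h$ is non-increasing by $(W_1)$. We claim that there is a measure $p=p_{A,q,x}$ on $[q,x]$ with
\begin{equation}\label{tail}
h(s)\le p^*(s)\le N^3h(s),\qquad s\in[q,x].
\end{equation}
Apply $(W_2)$ to each of the three non-constant factors of $h$. This covers $[q,x]$ by at most $N^3$ sublattices $\Gamma$ on which $h(r\vee s)h(r\wedge s)=h(r)h(s)$. Let $p_\Gamma$ be the unique real function on $\Gamma$ with $\sum_{r\in\Gamma,\,r\ge s}p_\Gamma(r)=h(s)$ for all $s\in\Gamma$.

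Let $s^1,\dots,s^l$ be the immediate successors of $s$ in $\Gamma$. By distributivity, the meet of one of them with any join of the others is $s$. Inclusion--exclusion therefore gives
\[
p_\Gamma(s)=\sum_{J\subseteq[l]}(-1)^{\#J}h\Big(s\vee\bigvee_{i\in J}s^i\Big)=h(s)\prod_{i=1}^l\Big(1-\frac{h(s^i)}{h(s)}\Big)\ge0 .
\]
For any $s\in[q,x]$, the set $\{r\in\Gamma:r\ge s\}$ is empty or has a least element. Hence $p_\Gamma^*(s)\le h(s)$, with equality when $s\in\Gamma$. So $p=\sum_\Gamma p_\Gamma$ satisfies \eqref{tail}.

\step{2}{The product}
Define
\[
\tau=\sum_A\sum_{y,z}\mu_1(y)\mu_2(z)\sum_{q\le y\wedge z}w(q)\,p_{A,q,(y_A,z_B)} .
\]
Each $p$ has mass at most $N^3$, which gives (i).

A term contributes to $\tau^*(r)$ exactly when $q\le y\wedge z$ and $r\le(y_A,z_B)$. Equivalently, $s=q\vee r$ exists, $y\ge(s_A,q_B)$ and $z\ge(q_A,s_B)$. In that case $p^*(r)=p^*(s)$. Summing over $y,z$ and using \eqref{tail}, we get
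\begin{equation}\label{taustar}
\tau^*(r)\asymp\sum_A\ \sum_{q,s:\ q\vee r=s}\frac{f_{\mu_1}(s_A,q_B)\,f_{\mu_2}(q_A,s_B)}{w(s)} .
\end{equation}
Multiply by $f_\nu(r)$ and sum over $r$. For $q,r\le s$, we have $q\vee r=s$ if and only if there is a set $C$ such that $q$ agrees with $s$ on $C$ and $r$ agrees with $s$ off $C$. For fixed $A,C,s$, the sum over these pairs $(q,r)$ is
\[
I_{B\setminus C}f_{\mu_1}(s)\,I_{A\setminus C}f_{\mu_2}(s)\,I_Cf_\nu(s)/w(s).
\]
Each pair is counted between $1$ and $2^d$ times, and so is each partition of $[d]$ into three sets. This proves (ii).

The terms with $s=r$ in \eqref{taustar} give $I_Bf_{\mu_1}\cdot I_Af_{\mu_2}\lesssim f_\tau$ for every $A$. For disjoint $A,A'$, put $C=[d]\setminus(A\cup A')$. By \eqref{leib},
\[
\partial_AU_{\mu_1}\cdot\partial_{A'}U_{\mu_2}\le\sum_{C'\sqcup C''=C}I_C\big(I_{A'\cup C'}f_{\mu_1}\cdot I_{A\cup C''}f_{\mu_2}\big)\lesssim I_Cf_\tau ,
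\]
which is (iii).
\end{proof}

\subsection{Level sets of potentials}
The idea of replacing the maximum principle by capacity estimates for level sets comes from \cite{AMPS,MPVZ}. We need such estimates with every exponent, and without a product structure on $w$.

\begin{lemma}\label{level}
If $\mu$ is admissible, $p\ge4$ is an integer and $\lambda>0$, then
\[
\cp\{U_\mu>\lambda\}\lesssim\lambda^{-p}\big(|\mu|+\Theta(\mu,\mu,\mu)\big).
\]
\end{lemma}

\begin{proof}
Put $f=f_\mu$ and $k=3p-8$.

\step{1}{Removing a small part of $\mu$}
Define
\[
\Psi_A(y)=\max_{c\le y_B}\ \sum_{b\le y_A}\ \sum_{s_A\ge b}\frac{w(b,c)}{w(s_A,c)}\,I_Bf(s_A,c)^2 .
\]
For $s_B\le c$, condition $(W_1)$ gives $w(b,c)/w(s_A,c)\le w(b,s_B)/w(s)$. Together with \eqref{leib}, this yields
\[
\Psi_A(y)\le\sum_{B'\sqcup B''=B}\ \sum_{(b,s_B)\le y}\ \sum_{s_A\ge b}\frac{w(b,s_B)}{w(s)}\,I_{B'}f(s)\,I_{B''}f(s).
\]
Integration in $d\mu(y)$ turns $w(b,s_B)$ into $f(b,s_B)$, whose sum over $b\le s_A$ is $I_Af(s)$. Hence $\int\Psi_A\,d\mu\le\Theta(\mu,\mu,\mu)$.

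Given $t>0$, let $\mu_0$ be the restriction of $\mu$ to the set where $\Psi_A\le t$ for all $A$. Then
\begin{equation}\label{bad}
|\mu-\mu_0|\le2^d\,\Theta(\mu,\mu,\mu)/t .
\end{equation}
Write $f_0=f_{\mu_0}$ and $U_0=U_{\mu_0}$.

\step{2}{Monotone sequences}
Call a sequence in $\X$ \emph{$A$-monotone} if its coordinates in $A$ are non-decreasing and its coordinates in $B$ are non-increasing. By the Erd\H os--Szekeres theorem \cite{ES}, any $l^2$ terms in a chain contain a monotone subsequence of length $l$. Applying it $d$ times, we find $M=M(k,d)$ such that any $M$ terms in $[o,x]$ contain, for some $A$, an $A$-monotone subsequence of length $k+2$.

Choose $M$ independent random points of $[o,x]$ with law $f_0/U_0(x)$. A union bound gives
\[
U_0(x)^{k+2}\le\binom M{k+2}\sum_A\ \sum_{\substack{r^0,\dots,r^{k+1}\le x\\ A\text{-monotone}}}\ \prod_{i=0}^{k+1}f_0(r^i).
\]
Let $\nu$ be the equilibrium measure of $\{\lambda<U_0\le2\lambda\}$. The join of an $A$-monotone sequence is $s=(r^{k+1}_A,r^0_B)$. We integrate against $\nu$ and sum over $r^0_A$ and $r_B^{k+1}$, to obtain
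\[
\lambda^{k+2}|\nu|\lesssim\sum_A\sum_{s,r^1,\dots,r^k}I_Af(r_A^1,s_B)\,I_Bf(s_A,r_B^k)\,\nu^*(s)\prod_{i=1}^kf_0(r^i).
\]
Here and below, $r^1,\dots,r^k$ runs through the $A$-monotone sequences in $[o,s]$. If $\nu^*(s)>0$, then $U_0(s)\le2\lambda$. So $\sum_sw(s)\nu^*(s)^2U_0(s)^k\le(2\lambda)^k|\nu|$, and Cauchy--Schwarz gives
\begin{equation}\label{XA}
\lambda^{k+4}|\nu|\lesssim\sum_AY_A,\qquad
Y_A=\sum_{s,r^1,\dots,r^k}\frac{I_Af(r_A^1,s_B)^2\,I_Bf(s_A,r_B^k)^2}{w(s)}\prod_{i=1}^kf_0(r^i).
\end{equation}

\step{3}{The estimate of $Y_A$}
For any $A$-monotone sequence we have $(r^0\vee\dots\vee r^i)\wedge r^{i+1}=r^i\wedge r^{i+1}$. Repeated use of $(W_1)$ therefore gives
\[
\prod_{i=0}^{k+1}w(r^i)\le w(s)\prod_{i=0}^kw(r^i\wedge r^{i+1}).
\]
Apply this with $r^0=(r_A^1,s_B)$ and $r^{k+1}=(s_A,r^k_B)$. Writing $q^i=r^i\wedge r^{i+1}=(r_A^i,r_B^{i+1})$, we get
\[
\frac1{w(s)}\prod_{i=1}^kw(r^i)\le\frac{w(r^1)}{w(r_A^1,s_B)}\cdot\frac{w(r^k)}{w(s_A,r_B^k)}\cdot\prod_{i=1}^{k-1}w(q^i).
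\]
Insert this in $Y_A$ and expand $\mu_0^*(r^i)=\sum_{y^i\ge r^i}\mu_0(y^i)$. The variables $s,r^1,\dots,r^k$ are determined by $q^1,\dots,q^{k-1}$ and the two pairs $(r_A^k,s_A)$ and $(r_B^1,s_B)$.

Fix all $y^i$ and $q^i$. This fixes $r_B^k\le y_B^k$ and $r_A^1\le y_A^1$. The sum over the first pair is then at most $\Psi_A(y^k)\le t$, and the sum over the second is at most $\Psi_B(y^1)\le t$. Since $q^i\le y^i\wedge y^{i+1}$ and $\mu_0$ is admissible,
\[
Y_A\le t^2\int\prod_{i=1}^{k-1}K(y^i,y^{i+1})\,d\mu_0(y^1)\cdots d\mu_0(y^k)\le t^2|\mu| .
\]
Now apply \eqref{XA} at the levels $2^j\lambda$, $j\ge0$, and apply \eqref{basic} and \eqref{bad} to $\mu-\mu_0$. We obtain
\[
\cp\{U_\mu>2\lambda\}\lesssim t^2\lambda^{-k-4}|\mu|+t^{-1}\lambda^{-2}\,\Theta(\mu,\mu,\mu).
\]
The choice $t=\lambda^{p-2}$ finishes the proof.
\end{proof}

\begin{lemma}\label{boot}
For admissible measures, integers $p\ge4$ and $\lambda>0$, we have
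\[
\Theta(\mu_1,\mu_2,\mu_3)\lesssim\big(|\mu_1||\mu_2||\mu_3|\big)^{1/3},\qquad \cp\{U_\mu>\lambda\}\lesssim\lambda^{-p}|\mu| .
\]
\end{lemma}

\begin{proof}
Let $R$ be the best constant in the first inequality. It is finite, because $\X$ is finite and admissible measures have mass at most $1/w(o)$. By symmetry we may assume that $|\mu_3|$ is the largest of the three masses.

Put $P=(|\mu_1||\mu_2||\mu_3|)^{1/3}$ and $\tau=\mu_1\diamond\mu_2$. Then $|\tau|\lesssim(|\mu_1||\mu_2|)^{1/2}\le P$. For $F=\{U_{\mu_3}>t\}$, Lemma \ref{level} with $p=9$ gives $\cp F\lesssim(1+R)t^{-9}|\mu_3|$. By \eqref{basic} and Lemma \ref{product},
\[
\tau(F)\lesssim\Theta(\mu_1,\mu_2,\nu_F)\le R\big(|\mu_1||\mu_2|\cp F\big)^{1/3}\lesssim(1+R)^{4/3}t^{-3}P .
\]
Consequently, for every $\lambda>0$,
\[
\Theta(\mu_1,\mu_2,\mu_3)\asymp\int U_{\mu_3}\,d\tau\lesssim\big(\lambda+(1+R)^{4/3}\lambda^{-2}\big)P .
\]
Taking $\lambda=(1+R)^{1/2}$ gives $R\lesssim(1+R)^{1/2}$, so $R\lesssim1$. The second inequality now follows from Lemma \ref{level}.
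\end{proof}

\subsection{Truncation of potentials}

\begin{proof}[Proof of Theorem \ref{trunc}]
\step{1}{Iterated products}
Let $m=|\mu|$, $\mu_1=\mu$ and $\mu_{l+1}=\mu\diamond\mu_l$. We show by induction on $l\le d$ that $\sigma=\mu_l$ satisfies
\begin{equation}\label{tame}
\En(\sigma,\sigma)\lesssim m,\qquad\cp\{U_\sigma>\lambda\}\lesssim\lambda^{-p}m\quad\text{for all integers }p\ge4 .
\end{equation}
For $l=1$ this follows from Lemma \ref{boot}. Assume it for $\sigma$, and let $\tau=\mu\diamond\sigma$. Then $|\tau|\lesssim\En(\mu,\sigma)\lesssim m$.

Let $\nu$ be admissible with $|\nu|\le|\tau|$, and put $\rho=\mu\diamond\nu$. Since $\nu(F)\le\cp F$, integration of the distribution function gives $\int U_\mu^p\,d\nu\lesssim m$ for every $p$. By H\"older's inequality,
\[
|\rho|\lesssim\int U_\mu\,d\nu\lesssim m^{1/p}|\nu|^{1-1/p}.
\]
Lemma \ref{boot} also gives $\rho(F)\lesssim\Theta(\mu,\nu,\nu_F)\lesssim m^{2/3}(\cp F)^{1/3}$. With \eqref{tame}, this shows that $\int U_\sigma^p\,d\rho\lesssim m$ for every $p$. The symmetry of $\Theta$ now yields
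\begin{equation}\label{almost}
\En(\tau,\nu)\asymp\Theta(\mu,\sigma,\nu)\asymp\int U_\sigma\,d\rho\lesssim m^{1/p}|\rho|^{1-1/p}\lesssim m^\varepsilon|\nu|^{1-\varepsilon},
\end{equation}
where $\varepsilon=1-(1-1/p)^2$ is as small as we wish.

Write $\tau=\sum_{i\ge0}2^i\tau_i$. Here $\tau_0$ is the restriction of $\tau$ to $\{U_\tau\le1\}$, and $2^i\tau_i$ is its restriction to $\{2^{i-1}<U_\tau\le2^i\}$ for $i\ge1$. Each $\tau_i$ is admissible. For $i\ge1$ we have $2^{i-1}|\tau_i|\le\En(\tau,\tau_i)$, so \eqref{almost} gives $|\tau_i|\lesssim2^{-i/\varepsilon}m$. Moreover,
\[
\En(\tau,\tau)\le\sum_i4^i|\tau_i|,\qquad\{U_\tau>2\lambda\}\subseteq\bigcup_i\{U_{\tau_i}>4^{-i}\lambda\}.
\]
Applying Lemma \ref{boot} to each $\tau_i$, with $\varepsilon$ small, we obtain \eqref{tame} for $\tau$.

\step{2}{The chain rule}
Fix $x\in\X$. For $\xi\in\{0,1\}^d$, let $u(\xi)$ be the value of $U_\mu$ at the point obtained from $x$ by replacing $x_j$ with its parent whenever $\xi_j=0$. Put $u(\xi)=0$ if one of these parents does not exist. Extend $u$ to $[0,1]^d$ so that it is affine in each variable, and set
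\[
g(x)=\int_{[0,1]^d}\partial_1\cdots\partial_d(\Phi\circ u)\,d\xi .
\]
This is the mixed difference of $\Phi(U_\mu)$ at $x$. Since $\Phi(0)=0$, we have $Ig=\Phi(U_\mu)$.

The mixed derivative of $u$ in the variables of $A$ lies between $0$ and $\partial_AU_\mu(x)$. The derivatives of $\Phi$ of order at most $d$ are bounded on $[0,\infty)$. The chain rule and Lemma \ref{product}(iii) therefore give
\[
|g|\lesssim\sum_{l=1}^d\ \sum_{A_1\sqcup\dots\sqcup A_l=[d]}\ \prod_{i=1}^l\partial_{A_i}U_\mu\lesssim\sum_{l=1}^df_{\mu_l}.
\]
Hence $\sum g^2/w\lesssim\sum_l\En(\mu_l,\mu_l)\lesssim m$.
\end{proof}

\section{Supporting sets for submodular weights}\label{positive}

In this section $\Omega$ is as in \eqref{genweight}, and constants may depend on it. The doubling condition gives $\Omega(n+k)\lesssim(1+|k|)^C\Omega(n)$. Hence multiplication by a smooth function is bounded on $\ell^2(\Omega)$ and on $\ell^2(\omega)$.

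A probability measure satisfies $\|\mu\|_\omega^2=\omega(0)+\|\mu-1\|_\omega^2$. It follows that $\Cp(G)=\Cp(\T^d)$ if and only if $1$ lies in the $\ell^2(\omega)$-closure of the probability measures with compact support in $G$. By convexity, the weak closure may be used here.

Theorem \ref{general} rests on the following simultaneous approximation result.

\begin{prop}\label{cutoff}
For every open $G\subseteq\T^d$ there is $\varphi\in\ell^2(\Omega)$ such that $0\le\varphi\le1$, $\varphi=1$ a.e.\ on $G$, and $\|\varphi\|_\Omega^2\lesssim\Cp(G)$. If $\Cp(G)<\Cp(\T^d)$, then $\varphi\not\equiv1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
(a) Let $G\supseteq E$ be open, and take $\varphi$ from the proposition. Mollifying $1-\varphi$, we see that $\widehat S(0)=\langle S,\varphi\rangle$. Hence $|\widehat S(0)|^2\lesssim\Cp(G)\|S\|_\omega^2$. As $G$ shrinks to $E$, we have $\Cp(G)\to\Cp(E)$, by weak-star compactness and Fatou's lemma. This proves the inequality. If $\Cp(E)=0$, we apply it to the products of $S$ with characters and get $S=0$. The converse is immediate from the definition of capacity.

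(b) Clearly (1) implies (2), and (4) implies (3). If (3) fails, the proposition with $G=\T^d\setminus E$ gives a function $f=1-\varphi$ which violates (2).

Assume (3). After mollification, there are probability densities $\phi_k\in C_0^\infty(\T^d\setminus E)$ tending to $1$ in $\ell^2(\omega)$. Then $\psi\phi_k\to\psi$ for every smooth $\psi$. A function $f\in\ell^2(\Omega)$ supported in $E$ annihilates all $\psi\phi_k$, so $f=0$. This is (1). If $\psi\in C_0^\infty(G)$ is a probability density, the same convergence gives $\Cp(G\setminus E)\ge\|\psi\|_\omega^{-2}$. The supremum over such $\psi$ is $\Cp(G)$, again by mollification. This is (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutoff}]
\step{1}{The trees}
For $k\in\N$, let $D_j(k)$ be the least number in $\{1,2,4,\dots\}$ with $\Lambda_j(D_j(k))\ge2^k$. Then $D_j(0)=1$, $D_j(k)\to\infty$, and $\Lambda_j(D_j(k))\asymp2^k$.

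Fix a large integer $M\ge2$. The vertices of depth $k$ in the $j$th tree are the dyadic cubes of side $1/D_j(k)$ in $\T^M$. A point $x$ in the product of these trees has a depth vector $a(x)\in\N^d$, and it determines a box $Q_x\subseteq(\T^M)^d$ of volume $|Q_x|$.

Let $\pi:(\T^M)^d\to\T^d$ add the coordinates within each block. Let $\rho_x$ be the density of the image under $\pi$ of Lebesgue measure on $Q_x$. The functions $\rho_x$ of a given depth form a partition of unity. Put
\[
w(x)=2^{-\theta(a(x))}/|Q_x| .
\]
Condition $(W_1)$ is the submodularity of $\theta$. Condition $(W_2)$ holds with $N=\#V$, because the zero set of the non-negative submodular function $\theta(a)-v\cdot a$ is a sublattice.

Let $\X_L$ consist of the points with all $a_j(x)\le L$. We call the points of depth $\mathbf L=(L,\dots,L)$ \emph{leaves}.

\step{2}{Transfer of functions}
We claim that, for real $g$ on $\X_L$,
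\begin{equation}\label{T1}
\Big\|\sum_xg(x)\rho_x\Big\|_\Omega^2\lesssim\sum_xg(x)^2/w(x).
\end{equation}
Let $F_a=\sum_{a(x)=a}g(x)\rho_x$ and $\gamma_a(n)=\prod_j\min(1,D_j(a_j)/|n_j|)^M$. If $c_x$ is the lower corner of $Q_x$, then $|\widehat F_a(n)|\le\gamma_a(n)|P_a(n)|$, where
\[
P_a(n)=\sum_{a(x)=a}g(x)|Q_x|e^{-2\pi i\,n\cdot\pi(c_x)}.
\]
The function $P_a$ has period $D_j(a_j)$ in $n_j$. By Bessel's inequality on the finite group of corners, the sum of $|P_a|^2$ over one period is at most $\sum_{a(x)=a}g(x)^2|Q_x|$. The sums of $\gamma_a$ over the residue classes are uniformly bounded. Therefore
\[
\sum_n|\widehat F_a(n)|^2/\gamma_a(n)\lesssim\sum_{a(x)=a}g(x)^2|Q_x| .
\]
By Cauchy--Schwarz in $a$, it remains to check that $\sum_a2^{-\theta(a)}\gamma_a(n)\lesssim\omega(n)$.

Put $b_j=\log_2\Lambda_j(|n_j|)$, and choose $v\in V$ with $\omega(n)=2^{-v\cdot b}$. By doubling, there is $\kappa>0$ such that $2^{(b_j-a_j)_+}\lesssim\max(1,|n_j|/D_j(a_j))^\kappa$. Since $\theta(a)\ge v\cdot a$,
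\[
\sum_a2^{-\theta(a)}\gamma_a(n)\lesssim\omega(n)\prod_j\sum_{k\ge0}2^{v_j(b_j-k)-M(b_j-k)_+/\kappa}\lesssim\omega(n),
\]
provided that $M/\kappa$ exceeds all the entries of the vectors in $V$. We fix such an $M$.

\step{3}{Transfer of measures}
For a measure $\nu$ on the leaves, let $\widetilde\nu$ spread each mass $\nu(x)$ uniformly over $Q_x$. We claim that
\begin{equation}\label{T2}
\|\pi_*\widetilde\nu\|_\omega^2\lesssim\En(\nu,\nu).
\end{equation}
Fix $a\in\N^d$, and let $\mathcal F$ be the product of the Fej\'er kernels of order $2D_j(a_j)$ in each variable of the $j$th block, $1\le j\le d$. For boxes of depth $a$ we have $\sum_y\sup_{s\in Q_x,\,t\in Q_y}\mathcal F(s-t)\lesssim1/|Q_x|$. Hence
\[
\sum_{n:\ |n_j|\le D_j(a_j)}|\widehat{\pi_*\widetilde\nu}(n)|^2\lesssim\iint\mathcal F(s-t)\,d\widetilde\nu(s)\,d\widetilde\nu(t)\lesssim\sum_{a(x)=a}\frac{\widetilde\nu(Q_x)^2}{|Q_x|}.
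\]
Multiply by $2^{-\theta(a)}$ and sum over $a$. On the left, the frequency $n$ is counted when $a_j=\lfloor b_j\rfloor+1$, with a factor comparable to $\omega(n)$. The sum on the right depends only on $a'=a\wedge\mathbf L$. Finally, $\sum_{a\wedge\mathbf L=a'}2^{-\theta(a)}\lesssim2^{-\theta(a')}$, because all entries of $V$ are positive. This proves \eqref{T2}.

\step{4}{The function $\varphi$}
Let $\nu_L$ be the equilibrium measure in $\X_L$ of the set of leaves with $\pi(\overline{Q_x})\subseteq G$. By \eqref{T2},
\[
|\nu_L|^2\le\Cp(G)\,\|\pi_*\widetilde\nu_L\|_\omega^2\lesssim\Cp(G)\,|\nu_L| .
\]
With $g$ given by Theorem \ref{trunc}, put
\[
\varphi_L=\sum_{x\text{ leaf}}\Phi(U_{\nu_L}(x))\rho_x=\sum_{x\in\X_L}g(x)\rho_x .
\]
Then $0\le\varphi_L\le1$, and \eqref{T1} gives $\|\varphi_L\|_\Omega^2\lesssim|\nu_L|\lesssim\Cp(G)$. On any given compact subset of $G$ we have $\varphi_L=1$ for large $L$. Let $\varphi$ be a weak limit of a subsequence. It has the first three properties.

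Suppose that $\varphi\equiv1$. The measure giving each leaf $x$ the mass $|Q_x|$ has the constant potential $c_L=\sum_{a\le\mathbf L}2^{-\theta(a)}\asymp1$ on the leaves. So the mean of $U_{\nu_L}$ with respect to this measure is $s_L=c_L|\nu_L|$. Expanding the square, and using Jensen's inequality, we find
\[
\sum_{x\in\X_L}w(x)\big(c_L\nu_L^*(x)-|Q_x|\big)^2=c_L(1-s_L),\qquad\int_{\T^d}(1-\varphi_L)\ge(1-s_L)^{d+1}.
\]
Along the subsequence we thus have $s_L\to1$, and $c_L\widetilde\nu_L(Q_x)\to|Q_x|$ for every $x$. The probability measures $\pi_*\widetilde\nu_L/|\nu_L|$ have compact support in $G$ and converge weak-star to $1$. They are bounded in $\ell^2(\omega)$ by \eqref{T2}, so they also converge weakly there. Hence $\Cp(G)=\Cp(\T^d)$.
\end{proof}

\section{The Piatetski-Shapiro phenomenon}\label{negative}

\subsection{Proof of the characterization}
From now on $\Omega$ is polyhedral. We first show that a submodular profile is of the kind covered by Theorem \ref{general}. The convexity assertion below goes back to Choquet \cite{C}, and the edge condition defines the polybasic polyhedra of \cite{FMTK}.

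\begin{lemma}\label{edges}
Let $V$ be the set of gradients of $\theta$ on its open regions of linearity. Then $\theta$ is submodular if and only if $\theta(a)=\max_{v\in V}v\cdot a$ and the endpoints of each bounded edge of $\operatorname{conv}V-[0,\infty)^d$ differ in exactly two coordinates.
\end{lemma}

\begin{proof}
Let $\theta$ be submodular, $v\in V$, and $g(a)=\theta(a)-v\cdot a$. After rescaling the coordinates, there is $\kappa>1$ such that $g=0$ on the cone $\{\max_ja_j\le\kappa\min_ja_j\}$. Given $a$ with positive entries, let $b$ have all entries equal to $\kappa^{-1}\max_ja_j$. Then $g(b)=g(a\vee b)=0$, so $g(a)\ge g(a\wedge b)$. Finitely many such steps lead into the cone. Hence $g\ge0$, and $\theta(a)=\max_{v\in V}v\cdot a$.

For a profile of this form, the walls between regions of linearity correspond to the bounded edges $[v,v']$. On such a wall, the distribution $\partial_i\partial_j\theta$ is a positive multiple of $u_iu_j$ times surface measure, where $u=v-v'$. Submodularity means that $\partial_i\partial_j\theta\le0$ for $i\ne j$. The vector $u$ is orthogonal to a vector with positive entries, so it has entries of both signs. Thus $u_iu_j\le0$ for all $i\ne j$ exactly when $u$ has just two non-zero entries.
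\end{proof}

When submodularity fails, there is a second simultaneous approximation scheme.

\begin{prop}\label{block}
Suppose that $\theta$ is not submodular. For every $\varepsilon>0$ there are $S,\chi\in C^\infty(\T^d)$ with
\[
\|S-1\|_\omega<\varepsilon,\qquad\|\chi\|_\Omega<\varepsilon,\qquad0\le\chi\le d,\qquad\chi\ge1\ \text{ on }\supp S .
\]
\end{prop}

We deduce the main theorem by an infinite product, as in \cite{LO}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). By Lemma \ref{edges}, Theorem \ref{general} applies with $\Lambda_j(n)=1+n$ and gives (ii) and (iii). A smooth $f$ fails to be bicyclic exactly when $fS=0$ for some non-zero $S\in\ell^2(\omega)$. Such an $S$ is supported in the zero set of $f$. Conversely, every measure $\mu$ on that set satisfies $f\mu=0$. So (iv) follows from (ii).

Assume that (i) fails. Choose $S_k,\chi_k$ from Proposition \ref{block} inductively, with $\varepsilon_k\le2^{-k-2}$ so small that
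\[
\|S_1\cdots S_{k-1}(S_k-1)\|_\omega\le2^{-k-1},\qquad k\ge1 .
\]
The products $S_1\cdots S_k$ converge in $\ell^2(\omega)$ to a distribution $S$ supported in $E=\bigcap_k\supp S_k$. It is non-zero, since $\|S-1\|_\omega\le1/2$ and $\|1\|_\omega=1$.

Let $\mu\in\ell^2(\omega)$ be a complex measure on $E$, with variation measure $|\mu|$. Then $\int\chi_k\psi\,d\mu\to0$ for smooth $\psi$. As the $\chi_k$ are uniformly bounded, this extends to all $\psi\in L^1(|\mu|)$. Hence $|\mu|(E)\le\int\chi_k\,d|\mu|\to0$. This proves the last assertion of the theorem and disproves (ii).

Choose $f$ with zero set $E$ as the sum of a $C^\infty$-convergent series of non-negative functions in $C_0^\infty(\T^d\setminus E)$. Then $fS=0$ although $\Cp(E)=0$. So (iv) fails.

Finally, let $G=\bigcup_k\{\chi_k>1/2\}$. Since $S_k\in C_0^\infty(G)$ and $\psi S_k\to\psi$ for all smooth $\psi$, the compact set $\T^d\setminus G$ supports no non-zero function in $\ell^2(\Omega)$. But every probability measure $\mu$ on $G$ satisfies $1\le2\sum_k\int\chi_k\,d\mu\le\frac12\|\mu\|_\omega$. Thus $\Cp(G)\le1/4<1=\Cp(\T^d)$, and (iii) fails.
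\end{proof}

\subsection{The construction}
The next lemma selects the scales and densities of the sets that we shall use.

\begin{lemma}\label{greedy}
Suppose that $\theta$ is not submodular. There are $z\in\N^d$ and numbers $\beta_{jk}\in(0,1)$, $1\le k\le z_j$, such that the function $m(a)=\sum_j\sum_{k=1}^{a_j}\beta_{jk}$ on the integer box $[0,z]$ has these properties: $m\le\theta$, $m(z)<\theta(z)$, and $z$ is the join of the \emph{contact points}, where $m=\theta$.
\end{lemma}

\begin{proof}
By continuity and homogeneity, submodularity fails for some $a,b\in\N^d$. Fix $\gamma\in(0,1)$ and an increasing path of unit steps from $0$ through $a\wedge b$ to $a\vee b$.

At the step from $c$ to $c+\mathbf e_j$, let $\beta_{j,c_j+1}$ be the largest number not exceeding $\gamma$ for which $m\le\theta$ holds on $[0,c+\mathbf e_j]$. It is positive by \eqref{slope}. Either it equals $\gamma$, or the step creates a contact point with $j$th coordinate $c_j+1$.

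For $c$ on the path, let $z(c)$ be the join of the contact points in $[0,c]$. If some $z(c)$ is not a contact point, we take $z=z(c)$. Otherwise, note that $\beta_{jk}=\gamma$ for $z_j(c)<k\le c_j$. By \eqref{slope},
\[
m(c)=\theta(z(c))+\gamma|c-z(c)|_1\ge\theta(c)-(1-\gamma)|c|_1
\]
along the whole path. Since $m(a\vee b)+m(a\wedge b)=m(a)+m(b)$, we obtain
\[
\theta(a\vee b)+\theta(a\wedge b)\le\theta(a)+\theta(b)+(1-\gamma)|a+b|_1 .
\]
This is false when $\gamma$ is close to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
\step{1}{Functions of one variable}
Take a smooth $\psi\ge0$ of integral $1$ supported in $[-\frac18,\frac18]$. Take also a smooth $\widetilde\psi$ supported in $[-\frac14,\frac14]$, with $0\le\widetilde\psi\le1$ and $\widetilde\psi=1$ on $[-\frac18,\frac18]$. Let $X$ be a large parameter, on which the constants below do not depend.

For $k\ge1$ and $0<\beta<1$, let $D$ be the largest power of two not exceeding $X^{k-\beta}$, and put
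\[
P_{k,\beta}(t)=\frac{X^k}D\sum_{l\in\Z}\psi\big(X^k(t-l/D)\big),\qquad\widetilde P_{k,\beta}(t)=\sum_{l\in\Z}\widetilde\psi\big(X^k(t-l/D)\big).
\]
For a sequence $\alpha=(\alpha_1,\dots,\alpha_k)$ in $(0,1)$, define
\[
P_\alpha=\prod_{i\le k}P_{i,\alpha_i},\qquad\widetilde P_\alpha=\prod_{i\le k}\widetilde P_{i,\alpha_i},\qquad H_\alpha=(P_{k,\alpha_k}-1)\prod_{i<k}P_{i,\alpha_i}.
\]
For the empty sequence, all three functions are $1$. We claim that
\begin{align}
\sum_n|\widehat{\widetilde P_\alpha}(n)|^2\max\Big(1,\frac{1+|n|}{X^k}\Big)&\lesssim X^{-|\alpha|_1},\label{one}\\
\sum_n|\widehat{H_\alpha}(n)|^2\max\Big(1,\frac{X^k}{1+|n|}\Big)&\lesssim X^{|\alpha|_1}\log X.\label{two}
\end{align}

An interval of length $X^{1-i}$ meets $O(X^{1-\alpha_i})$ bumps of the $i$th factor. By induction, $\supp\widetilde P_\alpha$ has measure $O(X^{-|\alpha|_1})$. Since $|\widetilde P_\alpha|\le1$ and $|\widetilde P_\alpha'|\lesssim X^k$, we get \eqref{one}. We also get $\|P_\alpha\|_2^2\lesssim X^{|\alpha|_1}$.

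For \eqref{two}, let $p=\prod_{i<k}P_{i,\alpha_i}$, and let $D\asymp X^{k-\alpha_k}$ belong to the last factor. Then
\[
H_\alpha(t)=p(t)\sum_{l\ne0}\widehat\psi(lD/X^k)e^{2\pi ilDt}.
\]
For every $r$ we have $\|p^{(r)}\|_2\lesssim X^{k+r(k-1)}$. As $\alpha_k<1$, the part of $p$ with frequencies $|n|\ge D/2$ decays in $L^2$ faster than any power of $X$. It contributes $O(1)$ to \eqref{two}. The remaining part of $p$, multiplied by the exponentials above, gives functions with disjoint spectra, lying in $|n|\ge|l|D/2$. Their total contribution is
\[
\lesssim\|p\|_2^2\sum_{l\ne0}|\widehat\psi(lD/X^k)|^2\big(1+X^{\alpha_k}/|l|\big)\lesssim X^{|\alpha|_1}\log X .
\]

\step{2}{Tensor products}
By \eqref{slope} and homogeneity, for every $a\in\N^d$,
\[
\Omega(n)\le X^{\theta(a)}\prod_j\max\Big(1,\frac{1+|n_j|}{X^{a_j}}\Big),\qquad
\omega(n)\le X^{-\theta(a)}\prod_j\max\Big(1,\frac{X^{a_j}}{1+|n_j|}\Big).
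\]
If the sequences $\alpha^1,\dots,\alpha^d$ have lengths $a_1,\dots,a_d$, and $s=\sum_j|\alpha^j|_1$, it follows that
\begin{equation}\label{tensor}
\Big\|\prod_j\widetilde P_{\alpha^j}(t_j)\Big\|_\Omega^2\lesssim X^{\theta(a)-s},\qquad
\Big\|\prod_jH_{\alpha^j}(t_j)\Big\|_\omega^2\lesssim X^{s-\theta(a)}(\log X)^d .
\end{equation}

\step{3}{The functions $S$ and $\chi$}
Take $z$ and $\beta_{jk}$ from Lemma \ref{greedy}, and let $J=\{j:z_j>0\}$. Put $\alpha^j=(\beta_{jk}-\eta)_{k\le z_j}$. For $j\in J$, let $\delta^j$ be $\alpha^j$ with its last entry replaced by $\beta_{jz_j}+|z|_1\eta$. Here $\eta>0$ is so small that all entries lie in $(0,1)$ and
\[
m(z)+d|z|_1\eta<\theta(z).
\]
With $p_j=P_{\alpha^j}(t_j)$ and $q_j=P_{\delta^j}(t_j)$, define
\[
S=\prod_{j\in J}p_j-\prod_{j\in J}(p_j-q_j).
\]

Each $p_j$ is the sum of the $H_\alpha$ over the initial segments $\alpha$ of $\alpha^j$. Hence $\prod_jp_j-1$ is a sum of tensor products as in \eqref{tensor}, indexed by $0\ne a\le z$, with $s=m(a)-\eta|a|_1<\theta(a)$. Also $p_j-q_j=H_{\alpha^j}-H_{\delta^j}$. So the second product in $S$ is a signed sum of such terms with $a=z$ and $s<\theta(z)$. Therefore $\|S-1\|_\omega\to0$ as $X\to\infty$.

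For $j\in J$, choose a contact point $a\le z$ with $a_j=z_j$. Let $\chi_j$ be the tensor product of the functions $\widetilde P$ formed with $\delta^j$ in the $j$th variable, and with the first $a_i$ entries of $\alpha^i$ in each variable $i\ne j$. Here
\[
s=m(a)-(|a|_1-1)\eta+|z|_1\eta\ge\theta(a)+\eta ,
\]
so $\|\chi_j\|_\Omega\to0$ by \eqref{tensor}. Put $\chi=\sum_{j\in J}\chi_j$.

The numbers $D$ are powers of two, so the bumps of the last factor of $q_j$ are among those of the last factor of $p_j$. Thus $q_j\ne0$ implies $p_j\ne0$. At a point where $S\ne0$, all the $p_i$ are therefore non-zero, and so is at least one $q_j$. At that point $\chi_j=1$. Hence $\chi\ge1$ on $\supp S$, and it remains to take $X$ large.
\end{proof}

\section{Failure of spectral synthesis}\label{last}

We follow Malliavin's method \cite{M}, with Gaussian series in the manner of Kahane \cite{K}.

\begin{proof}[Proof of Theorem \ref{synth}]
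It suffices to treat $d=2$, since the function and the distribution below may be taken constant in the other variables. Choose $h_j$ and $\beta_j$ with $v_j<2h_j$ and $\frac32h_j<\beta_j<v_j$. With independent standard Gaussian coefficients, put
\[
Z_j(t)=\sum_{n\ge1}n^{-1/2-h_j}\big(\xi_{jn}\cos2\pi nt+\xi_{jn}'\sin2\pi nt\big),\qquad F(t_1,t_2)=Z_1(t_1)+Z_2(t_2).
\]
Almost surely, $F$ is continuous and belongs to $\ell^2(\Omega_v)$.

For $|t|\le1/2$, the variance of $Z_j(s+t)-Z_j(s)$ is at least a constant times $|t|^{2h_j}$. The kernel with Fourier coefficients $(1+|n|)^{-\beta_j}$ is $O(|t|^{\beta_j-1})$. Consequently,
\[
\mathbb E\,\|e^{i\lambda F}\|_\omega^2\lesssim\prod_{j=1}^2\int_0^{1/2}t^{\beta_j-1}e^{-c\lambda^2t^{2h_j}}\,dt\lesssim(1+|\lambda|)^{-\beta_1/h_1-\beta_2/h_2}.
\]
Since $\beta_1/h_1+\beta_2/h_2>3$, we can fix a realization with $\int_{\mathbb R}(1+\lambda^2)\|e^{i\lambda F}\|_\omega^2\,d\lambda<\infty$. By Plancherel's theorem,
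\[
\mu_y=\frac1{2\pi}\int_{\mathbb R}e^{i\lambda(F-y)}\,d\lambda
\]
is a continuous $\ell^2(\omega)$-valued function of $y$ with weak derivative in $L^2$. In particular, it is differentiable almost everywhere.

Fourier inversion gives $\int\phi(y)\mu_y\,dy=\phi\circ F$ for $\phi\in C_0^\infty(\mathbb R)$. It follows that
\[
\supp\mu_y\subseteq\{F=y\},\qquad\langle\mu_y,F\rangle=y\langle\mu_y,1\rangle,\qquad\int\langle\mu_y,1\rangle\,dy=1 .
\]
Choose a point $y$ at which the derivative $S=d\mu_y/dy$ exists and $\langle\mu_y,1\rangle\ne0$, and put $f=F-y$. By the first property, $S$ annihilates every smooth function which vanishes near $\{f=0\}$. Differentiating the second gives $\langle S,f\rangle=\langle\mu_y,1\rangle\ne0$. So $f$ is not a limit of such functions.
\end{proof}

\end{document}
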